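\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\rm R}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\rv}{{\rm v}}
\newcommand{\cV}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of $L^2$ curvature bounds]{A short proof of $L^2$ curvature bounds on Ricci flows with bounded scalar curvature up to dimension 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^2$ Riemannian and $L^4$ Ricci curvature bounds of Huang and Zhang for Ricci flows with bounded scalar curvature in dimensions $n\le7$. We also prove their $L^2$ estimate for noncollapsed manifolds with an integral Ricci bound and strong $\eps$-regularity. The proof uses no neck decomposition, Reifenberg map or superconvexity estimate. It rests on a packing estimate for points of large curvature, obtained from a blow-up and a stopping time, and on one weighted inequality for subsolutions.
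\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a noncollapsed manifold, a bound on the Ricci curvature controls the whole curvature tensor in an integral sense. Cheeger and Naber \cite{CN15} proved this in $L^{2-\eps}$, and Jiang and Naber \cite{JN} reached the sharp space $L^2$. For Ricci flows with bounded scalar curvature, Simon \cite{S} and Bamler and Zhang \cite{BZ} obtained the $L^2$ bound in dimension four, and Bamler \cite{B18} obtained $L^{2-\eps}$ bounds in every dimension. Huang and Zhang \cite{HZ} recently adapted the method of Jiang and Naber to integral Ricci bounds and arrived at the following theorem. Our purpose is to prove it by a shorter route.

\begin{theorem}\label{flow}
Let $(M^n,g(t))_{t\in[-2,0]}$, $n\le7$, be a Ricci flow on a closed manifold, with $|\R|\le A$ on $M\times[-2,0]$ and $\nu[g(-2),4]\ge-A$. Then, for all $q\in M$ and $t\in[-1,0]$,
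\[
{\rm(a)}\ \int_{B_{g(t)}(q,1)}|\Ric|^4\le C(n,A),\qquad
{\rm(b)}\ \int_{B_{g(t)}(q,1)}|\Rm|^2\le C(n,A).
\]
\end{theorem}

As in \cite{HZ}, part (b) comes from an estimate on a single complete manifold $(M^n,g,q)$. Define the curvature radius by
\[
\rho(x)=\sup\{r\le1:\ |\Rm|\le r^{-2}\text{ on }B_r(x)\},
\]
and assume the following for all $x\in B_4(q)$.
\begin{enumerate}
\item[(A1)] \textbf{$L^p$ Ricci bound:} $\int_{B_4(q)}|\Ric|^p\le\Lambda$, where $p>n/2$.
\item[(A2)] \textbf{Uniform non-collapsing:} $\Vol(B_r(x))\ge\rv r^n$ for $r\le1$.
\item[(A3)] \textbf{Strong $\eps$-regularity:} there are $\delta,B>0$ such that
\begin{enumerate}
\item[(i)] if $r\le\delta$ and $B_r(x)$ is $\delta r$-close, in the pointed Gromov--Hausdorff sense, to the $r$-ball about a vertex of a cone $\RR^{n-3}\times C(Z^2)$, then $\rho(x)\ge\delta r$;
\item[(ii)] $|\nabla^k\Ric|(x)\le B\rho(x)^{-1-k}$ for $k=0,1,2$.
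\end{enumerate}
\end{enumerate}

\begin{theorem}\label{main}
Under {\rm(A1)--(A3)}, we have $\int_{B_1(q)}|\Rm|^2\le C(n,p,\rv,\Lambda,\delta,B)$.
\end{theorem}

\begin{remark}
Our (A3) follows from the case $\eps=1$ of assumption (A3) in \cite{HZ}, where the dependence of $C$ on $\delta$ is left implicit. For (ii), apply that assumption on $B_{c\rho(x)}(x)$, which is almost Euclidean for small $c$ by (A2) and \cite{CGT}. Condition (A2) is displayed in \cite{HZ} at $q$, but it is used there at all centers, starting with the lemma on summability of the volume drop. We state it as it is used.
\end{remark}

The main step is a counting statement. For $0<\eps\le1$, an \emph{$\eps$-packing} is a finite set $S\subset M$ with radii $0<r_x\le1$ such that
\[
r_x^2|\Rm|(x)\ge\eps,\qquad d(x,y)\ge\max\{r_x,r_y\}\quad\text{for distinct }x,y\in S.
\]
Its \emph{size} is the maximum of its diameter and its radii.

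\begin{theorem}[Packing estimate]\label{packing}
Assume {\rm(A1)--(A3)}, and let $n\ge4$, $\alpha\ge n-4$ and $D<4$. Every $\eps$-packing $S\subset B_D(q)$ of size at most $r$ satisfies $\sum_{x\in S}r_x^\alpha\le Cr^\alpha$. Here $C$ depends on $\eps,\alpha,D$ and the constants in {\rm(A1)--(A3)}.
\end{theorem}

In a worst counterexample, every ball that carries a fixed fraction of the largest possible mass looks like $\RR^{n-4}\times C(S^3/\Gamma)$. We descend through the scales until a ball becomes light or a harmonic splitting map degenerates. Above the stopping scale the map separates points, so the stopping balls can be counted in $\RR^{n-4}$. The light ones then carry little mass, and a weighted inequality (Lemma \ref{weighted}) shows that the degenerate ones do too. The same inequality converts the packing estimate into the $L^2$ bound.

Several ideas come from earlier work. From \cite{JN} we take the use of a splitting map to count balls, the Liouville and weighted $L^1$ Hessian estimates for that map, and the use of the improved Kato inequality of \cite{BKN}. Induction on a density is the standard device of \cite{CN13,NV}. The argument of Section \ref{heavysec}, which normalizes a measure at an extremal density, appears in Li's proof of the $L^1$ curvature bound for Ricci flows \cite{Li}, which also avoids neck decompositions. See \cite{Xu} for a related normalization. Li's limits are shrinking cylinders, which he treats with strong uniqueness estimates; flat cones do not occur in his problem. Our stopping time is in the spirit of \cite{DS}, and Lemma \ref{weighted} is a Morrey-type potential estimate in the spirit of \cite{Ad}.

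The savings come from two changes. Stopping at light balls removes the neck decomposition and the two-sided Ahlfors bound, together with the Reifenberg map behind it. Lemma \ref{weighted} removes the Green's distance function and the superconvexity inequalities. For Theorem \ref{main}, the only structure theory we quote is that of Cheeger and Colding for integral Ricci bounds. No result of \cite{HZ} or \cite{JN} is used.

\subsubsection*{Outline of this paper}
Section 2 collects the background and proves the weighted inequality. Section 3 proves Theorem \ref{packing}, and Section 4 deduces the $L^2$ estimates. The appendix proves Theorem \ref{flow}(a) from the evolution of the scalar curvature. We do not follow \cite[Appendix A]{HZ}, whose formula for $\Delta|\Ric|^2$ omits the divergence of $\nabla_k\Ric_{ij}-\nabla_i\Ric_{kj}$.

\subsubsection*{Declaration on the use of AI}
The proofs and the text were produced by an AI system.

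\section{Preliminaries}

All estimates are interior. They concern points of $B_D(q)$ for a fixed $D<4$, which we enlarge slightly when necessary, and constants may depend on $D$.

The function $\rho$ is positive and $1$-Lipschitz, and $\rho^2|\Rm|\le1$. If $\rho(x)<1$, then $|\Rm|\ge\rho(x)^{-2}$ at some point of $\overline B_{\rho(x)}(x)$. We rescale $\rho$ as a length. Thus, after distances are divided by $\lambda$, (A3)(ii) reads
\begin{equation}\label{ric}
|\nabla^k\Ric|\le B\lambda\rho^{-1-k},\qquad k=0,1,2.
\end{equation}

\subsection{Basic computations on manifolds}
The Bianchi identities give
\begin{equation}\label{lapRm}
|\Delta\Rm|\le C(|\Rm|^2+|\nabla^2\Ric|).
\end{equation}
For a harmonic map $u$ into $\RR^k$, put $Q=(\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab})$. Commuting derivatives gives, in the weak sense,
\begin{align}
\Delta|\nabla^2u|&\ge-C|\Rm||\nabla^2u|-C|\nabla\Ric||\nabla u|,\label{lapH}\\
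\Delta|Q|&\ge-C|\nabla^2u|^2-C|\Ric||\nabla u|^2.\label{lapQ}
\end{align}

\begin{proposition}[Improved Kato inequality]\label{kato}
There is $\eta(n)\in(0,\frac14]$ such that $(1+\eta)|\nabla|\Rm||^2\le|\nabla\Rm|^2+|\nabla\Ric|^2$ wherever $\Rm\ne0$.
\end{proposition}
\begin{proof}
View $\omega=\Rm/|\Rm|$ as a bundle-valued $2$-form, and let $\xi=\nabla|\Rm|$. Then $\nabla\Rm=\xi\otimes\omega+E$ with $|E|^2=|\nabla\Rm|^2-|\xi|^2$. The second Bianchi identity and its contraction give $|\xi\wedge\omega|+|\iota_\xi\omega|\le C(|E|+|\nabla\Ric|)$. Since $|\xi|^2\omega=\iota_\xi(\xi\wedge\omega)+\xi\wedge\iota_\xi\omega$, we get $|\xi|^2\le C(|E|^2+|\nabla\Ric|^2)$.
\end{proof}

\subsection{Regularity of spaces with integral Ricci curvature bound}
Write $\cV_r(x)=\Vol(B_r(x))/\omega_nr^n$. A \emph{blow-up limit} is a pointed Gromov--Hausdorff limit $X$ of $(M_i,\lambda_i^{-1}d,x_i)$, where $\lambda_i\to0$, $x_i\in B_D(q_i)$, and the $M_i$ satisfy our assumptions with the same constants.

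The next theorem collects known results. Part (1) is from \cite{PW1}, and part (2) from \cite{DWZ}. Parts (3) and (4) are the theory of \cite{CC} for integral Ricci bounds \cite{PW2,TZ,Ch}; see also \cite[Section 2]{Q}. Their proofs are local.

\begin{theorem}\label{known}
Under {\rm(A1)} and {\rm(A2)}, there is $r_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $s\le r$ and $B_r(x)\subset B_4(q)$, then $\cV_s(x)^{1/2p}\ge\cV_r(x)^{1/2p}-Cr^{1-n/2p}$. In particular, $\cV_r(x)\le C$.
\item If $n\ge3$, then $\|f\|_{2n/(n-2)}\le C\|\nabla f\|_2$ for $f\in C_c^\infty(B_{r_0}(x))$.
\item Every blow-up sequence subconverges, the volume measures converge to $\mathcal H^n$, and all tangent cones of the limit $X$ are metric cones. If $\cV_r(z)$ is independent of $r$ for some $z\in X$, then $X$ is a metric cone with vertex $z$. In that case $X=\RR^k\times C(Y)$, where the \emph{axis} $\RR^k\times\{\text{tip}\}$ is the set of all vertices, and $Y$ is connected if $k\le n-2$.
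\item If $X$ splits off $\RR^k$, then on the rescaled manifolds there are harmonic maps $u_i:B_{L_i}(x_i)\to\RR^k$ with $L_i\to\infty$, $|\nabla u_i|\le C$ and $\int_{B_{L_i}(x_i)}|Q_i|\to0$.
\end{enumerate}
\end{theorem}

Now assume (A3) as well. Along a subsequence, the rescaled functions $\rho$ converge to some $\rho_\infty:X\to[0,\infty]$. Call a point \emph{regular} if $\rho_\infty>0$ there.

On $B_{c\rho(x)}(x)$ the injectivity radius is at least $c\rho(x)$ by \cite{CGT}, and \eqref{ric} gives scale-invariant $C^{2,\gamma}$ bounds for the metric in harmonic coordinates, for every $\gamma<1$. Hence, near a regular point, the metrics converge in $C^2$ to a Ricci-flat metric, and harmonic functions with bounded gradient subconverge in $C^2$ up to constants. For the same reason, harmonic functions satisfy
\begin{equation}\label{hess}
\rho(x)|\nabla^2u|(x)\le C\sup_{B_{\rho(x)}(x)}|\nabla u|.
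\end{equation}

\begin{lemma}\label{cone}
Let $X$ be a blow-up limit which is a cone with $k$-dimensional axis. If $k\ge n-3$, every vertex is regular. If $k=n-4$, then $X=\RR^{n-4}\times C(S^3/\Gamma)$ with $\Gamma\ne1$, and all points off the axis are regular. In that case, a Lipschitz function on $X$ which is harmonic off the axis is an affine function of the $\RR^{n-4}$ variable.
\end{lemma}
\begin{proof}
By (A3)(i), a point is regular if one of its tangent cones splits off $\RR^{n-3}$. This proves the first claim. If $k=n-4$, it applies to every point off the axis, where the radial direction supplies one more line. So $Y$ is a closed $3$-manifold with Ricci-flat cone, and therefore $Y=S^3/\Gamma$. We have $\Gamma\neq 1$ because $k<n$.

A function as in the statement lifts to a Lipschitz function on $\RR^n$ which is harmonic off $\RR^{n-4}$. The lift is therefore harmonic everywhere, and so affine. It is $\Gamma$-invariant, and $\Gamma$ fixes no nonzero vector of $\RR^4$.
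\end{proof}

For the next lemma let $n\ge4$, fix a point $x_*$, and divide distances by some $\lambda\le r_0/100$. Write
\[
B_r=B_r(x_*),\qquad \phi=\min\{1,(3-d(x_*,\cdot))_+\}.
\]

\begin{lemma}[Weighted inequality]\label{weighted}
Let $0<a\le2$, and let $\ell>0$ be $1$-Lipschitz. Suppose that $0\le w\le\ell^{-2-a}$, and that $\int_{B_r(z)\cap B_3}w\le Kr^{n-2-a}$ for $z\in B_6$ and $r\le16$. If $F\ge0$ is Lipschitz, $h\ge0$ is bounded and $\Delta F\ge-h$ weakly on $B_6$, then
\[
\int\phi wF\le C\int_{B_6}F+C\int_{B_6}\big(\phi\,\ell^{-a}+\ell^{-a/2}\big)h,
\]
where $C$ depends also on $a$ and $K$.
\end{lemma}
\begin{proof}
The Sobolev inequality implies the standard bound $G(y,z)\le Cd(y,z)^{2-n}$ for the Dirichlet Green's function of $B_6$. Moser's mean value inequality, applied to the subharmonic function $(F-\int G(\cdot,z)h(z)\,dz)_+\le F$, gives
\[
F(y)\le C\int_{B_6}F+C\int_{B_6}d(y,z)^{2-n}h(z)\,dz,\qquad y\in B_3.
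\]
Multiply by $\phi w$ and integrate in $y$. We have $\phi(y)\le\phi(z)+d(y,z)^{a/2}$. Also, $r^{2-n}\int_{B_r(z)\cap B_3}w$ is at most $Cr^2\ell(z)^{-2-a}$ if $r\le\ell(z)/2$, and is always at most $Kr^{-a}$. Summing over dyadic $r\le16$, we obtain
\begin{align*}
\int\phi(y)w(y)d(y,z)^{2-n}dy
&\le C\sum_r\big(\phi(z)+r^{a/2}\big)\min\{r^2\ell(z)^{-2-a},r^{-a}\}\\
&\le C\big(\phi\,\ell^{-a}+\ell^{-a/2}\big)(z).\qedhere
\end{align*}
\end{proof}

\subsection{Regularity of Ricci flows with bounded scalar curvature}
Consider a flow as in Theorem \ref{flow}, and fix $t\in[-1,0]$. Balls, distances and $\rho$ refer to $g(t)$, and $H$ denotes the heat kernel of the flow.

\begin{theorem}\label{knownflow}
There are $C$ and $c\in(0,\frac14]$, depending on $n$ and $A$, such that:
\begin{enumerate}
\item $C^{-1}r^n\le\Vol(B_r(x))\le Cr^n$ for $r\le10$;
\item $\int_{B_r(x)}\rho^{-\gamma}\le C_\gamma r^{n-\gamma}$ for $r\le1$ and $0<\gamma<4$;
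\item $|\Rm|\le C\rho(x)^{-2}$ and $|\nabla^k\Ric|\le C\rho(x)^{-1-k}$, $k\le2$, on the cylinder $B_{c\rho(x)}(x)\times[t-c^2\rho(x)^2,t]$;
\item $H(x,t;y,t-\tau)\ge C^{-1}\tau^{-n/2}e^{-Cd(x,y)^2/\tau}$ for $0<\tau\le\frac12$.
\end{enumerate}
\end{theorem}
Part (2) is \cite[Theorem 1.7]{B18}. Part (3) combines backward pseudolocality \cite[Theorem 1.5]{BZ} with the Ricci estimate of \cite{W,BZ}. For (1) and (4), see \cite[Section 3.1]{B18}.

\begin{corollary}\label{slices}
If $n\le7$, then $(M,g(t),q)$ satisfies {\rm(A1)--(A3)} for every $q$, with constants depending only on $n$ and $A$.
\end{corollary}
\begin{proof}
Parts (1)--(3) give (A2), (A3)(ii), and (A1) with $p=15/4$. This is the only use of $n\le7$.

Suppose that (A3)(i) fails for every $\delta$. Then there is a blow-up sequence, based at $x_i$, with $\rho(x_i)\to0$, whose unit balls converge to the unit ball of a cone $\RR^{n-3}\times C(Z)$. By (2) with $\gamma=7/2$, the function $\rho_\infty$ cannot vanish on all of $\RR^{n-3}\times\{\text{tip}\}$ in this ball. So the cone is smooth at a vertex, and hence is $\RR^n$.

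We finish with Anderson's argument \cite{An}. Let $y_i$ minimize $\rho(y)/(\frac12-d(x_i,y))$ on $B_{1/2}(x_i)$, and rescale so that $\rho(y_i)=1$. The limit is a complete smooth Ricci-flat manifold, and it is not flat. But Theorem \ref{known}(1),(3) shows that its volume ratios are at least $1$, contradicting Bishop's theorem.
\end{proof}

\section{Packing estimate}

Fix $\eps,\alpha,D$ and the constants in (A1)--(A3). To a packing we attach the measure $\mu=\sum_{x\in S}r_x^\alpha\delta_x$. By the volume bounds, a ball of radius $t$ contains at most $C(t/s)^n$ points with $r_x\ge s$, for $s\le t$. In particular, it suffices to prove Theorem \ref{packing} for $r\le r_0$.

\subsection{Heavy balls}\label{heavysec}
Let $P(V)$ be the supremum of $r^{-\alpha}\mu(M)$ over all our manifolds, all $r\le r_0$, and all $\eps$-packings in $B_D(q)$ of size at most $r$ such that
\[
\cV_s(x)\ge V\qquad\text{for all }x\in S\text{ and }s\le r.
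\]
The function $P$ is nonincreasing and vanishes for $V>1$. We must show that $P(0)<\infty$. Suppose not, and put $V_*=\sup\{V:P(V)=\infty\}$.

For each $i$, take a packing admissible for $V_*-1/i$ with $r^{-\alpha}\mu(M)$ sufficiently large in terms of $i$. Discard the at most $Ci^n$ points with $r_x>r/i$. Cut the rest into at most $Ci^n$ pieces of diameter less than $r/i$, and keep the piece of largest mass. Choose $x_*$ in this piece and $\lambda\in[r_{x_*},r/i]$ so that $\lambda^{-\alpha}\mu(B_\lambda(x_*))$ is at least half of its supremum over all such choices. Finally, discard the points outside $B_\lambda(x_*)$ and divide distances by $\lambda$.

We suppress the index $i$. As $i\to\infty$ we have $\lambda\to0$ and $m:=\mu(M)\to\infty$. Moreover $S\subset B_1$, all radii are at most $1$, and for $x\in S$,
\begin{equation}\label{extremal}
\mu(B_t(x))\le2mt^\alpha\quad(t\ge r_x),\qquad \cV_s(x)\ge V_*-1/i\quad(s\le i).
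\end{equation}

Fix $0<\kappa<3^{-\alpha}$. For $x\in S$ and $r_x\le t\le3$, call the open ball $B_t(x)$ \emph{heavy} if $\mu(B_t(x))>\kappa mt^\alpha$, and \emph{light} otherwise. It is heavy when $t\ge2$. For large $i$, it is light when $t=r_x$.

\begin{lemma}\label{heavy}
Let $B_{t_i}(x_i)$ be heavy balls, and let $X$ be a limit of $(M_i,t_i^{-1}d,x_i)$. Then $\alpha=n-4$, and $X$ is a cone with $(n-4)$-dimensional axis.
\end{lemma}
\begin{proof}
Rescale so that $t_i=1$, rescaling the radii and hence $\mu$, but keeping $m$. By \eqref{extremal}, the measures $\mu/m$ subconverge to a measure $\nu$ on $X$, and $\nu\ne0$ by heaviness.

The points of $S$ in $B_L(x_i)$, $L\ge1$, have radii at most $L$. For fixed $t>0$, only boundedly many of them have $r_x\ge t$, and these contribute nothing to $\nu$. Therefore every $z\in\operatorname{supp}\nu$ is a limit of points $z_i\in S$ with $r_{z_i}\to0$. Since $\rho(z_i)\le\eps^{-1/2}r_{z_i}$, the point $z$ is not regular. By \eqref{extremal},
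\[
\nu(B_t(z))\le2t^\alpha,\qquad \cV_t(z)\ge V_*\qquad\text{for all }t>0.
\]

Suppose that $\cV_s(z)>V>V_*$ for some $s$. Fix a small $t$. By Theorem \ref{known}(1),(3), for large $i$ we have $\cV_{s'}\ge V$ on $B_t(z_i)$ for all $s'\le2t$. The points of $S\cap B_t(z_i)$ with $r_x\le2t$ thus have mass at most $P(V)(2t)^\alpha$, which is finite and independent of $i$. As $m\to\infty$, this gives $\nu(B_t(z))=0$, which is absurd.

Hence $\cV_s(z)\equiv V_*$, so $X$ is a cone and $\nu$ is supported on its axis $\RR^k$. The bound $\nu(B_t(z))\le2t^\alpha$ forces $k\ge\alpha\ge n-4$. The axis contains a point which is not regular, so $k\le n-4$ by Lemma \ref{cone}.
\end{proof}

Since heavy balls exist, Theorem \ref{packing} is proved for $\alpha>n-4$. This already gives the subcritical estimate of \cite{CN15}.

\begin{corollary}\label{sub}
For $0<\gamma<4$ and $r\le r_0$, we have $\int_{B_r(x)}\rho^{-\gamma}\le C_\gamma r^{n-\gamma}$.
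\end{corollary}
\begin{proof}
For $s\le r$, take a maximal $s$-separated subset of $\{|\Rm|\ge s^{-2}\}\cap B_{2r}(x)$. With all radii equal to $s$, it is a $1$-packing, and its $2s$-neighborhood contains $\{\rho\le s\}\cap B_r(x)$. The latter set therefore has volume at most $Cs^{n-\alpha}r^\alpha$. Take $n-4<\alpha<n-\gamma$ and sum over dyadic $s$.
\end{proof}

\subsection{Splitting functions on heavy balls}
Now let $\alpha=n-4$. Apply Lemma \ref{heavy} to $B_2$ and pass to a subsequence. Theorem \ref{known}(4) gives harmonic maps $u:B_{L_i}\to\RR^{n-4}$ with
\[
L_i\to\infty,\qquad|\nabla u|\le C,\qquad\int_{B_{L_i}}|Q|\to0.
\]
When $n=4$, the map is constant and $Q=0$. Call $B_t(x)$ \emph{degenerate} if the mean of $|Q|$ over $B_{t/2}(x)$ is at least $\frac12$.

For $x\in S$, let $t_x$ be the largest $t\in[r_x,3]$ for which $B_t(x)$ is light or degenerate. It exists because both conditions pass to increasing limits of $t$. For large $i$ we have $t_x<2$.

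Repeatedly select a point $x\in S$ with largest $t_x$ among those not yet covered by the selected balls $B_{t_x}(x)$. This produces $J\subset S$ with
\begin{equation}\label{cover}
S\subset\bigcup_{x\in J}B_{t_x}(x),\qquad d(x,y)\ge\max\{t_x,t_y\}\quad\text{for distinct }x,y\in J.
\end{equation}
Define the $1$-Lipschitz function
\[
\ell(y)=\min_{x\in J}\,\big(t_x+d(x,y)\big).
\]
Then $\ell(x)=t_x$ on $J$, $\ell\le L+3$ on $B_L$, and $\rho\le\eps^{-1/2}\ell$ everywhere. For a constant $\beta\in(0,\eps]$, to be fixed later, put
\[
W=\{z\in B_{10}:\ell(z)^2|\Rm|(z)\ge\beta\},\qquad N=\bigcup_{z\in W}B_{\ell(z)/2}(z).
\]
Note that $J\subset W$. If $y\in B_6\setminus N$, then $B_{\ell(y)/3}(y)$ does not meet $W$. Hence
\begin{equation}\label{offN}
|\Rm|\le\beta\ell^{-2}\quad\text{and}\quad\rho\ge\ell/3\qquad\text{on }B_6\setminus N.
\end{equation}
Below, constants $C$ are independent of $i,\kappa,\beta$. Limits are taken as $i\to\infty$ with $\kappa$ and $\beta$ fixed.

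\begin{lemma}\label{split}
For large $i$:
\begin{enumerate}
\item $|\nabla^2u|\le o(1)\,\ell^{1/2}\rho^{-3/2}$ uniformly on $B_{10}$;
\item if $z,z'\in W$ and $d(z,z')\ge\frac1{10}\max\{\ell(z),\ell(z')\}$, then $|u(z)-u(z')|\ge\frac12d(z,z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider any sequences $y\in B_{10}$ and $s\in[\ell(y)/10,20]$. Let $x\in J$ attain the minimum defining $\ell(y)$, and put $t=\min\{20s,3\}$. Then $d(x,y)\le10s$, $t$ is comparable to $s$, and $t>t_x$. So $B_t(x)$ is heavy and not degenerate.

By Lemmas \ref{heavy} and \ref{cone}, $(M_i,s^{-1}d,y)$ subconverges to $\RR^{n-4}\times C(S^3/\Gamma)$, and $(u-u(y))/s$ subconverges to an affine map $T\xi+b$ of $\xi\in\RR^{n-4}$. Off the axis the convergence is $C^2$, so the rescaled $\Rm$ and $\nabla^2u$ tend to zero there. Nondegeneracy passes to the limit as $|TT^{\top}-I|\le\frac12$. Hence $|T\xi|\ge|\xi|/\sqrt2$.

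If (1) fails, there are points $y$ with $(\rho/\ell)^{1/2}\rho|\nabla^2u|\ge c>0$. By \eqref{hess}, $\rho(y)$ is comparable to $\ell(y)$. With $s=\ell(y)$, the points $y$ converge to a regular point, so $\ell|\nabla^2u|(y)\to0$. This is a contradiction.

If (2) fails, take $y=z$ and $s=d(z,z')$. The rescaled curvature at $z$ and $z'$ is at least $\beta/100$, so both converge to points of the axis. Thus $\liminf|u(z)-u(z')|/s\ge1/\sqrt2$, again a contradiction.
\end{proof}

\begin{lemma}\label{count}
For large $i$, all $y\in B_6$ and all $r\le16$,
\[
\int_{N\cap B_r(y)}\ell^{-4}\le C\int_{N\cap B_r(y)}\ell^{-1/2}\rho^{-7/2}\le Cr^{n-4}.
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\rho\le C\ell$. If $r\le\ell(y)/2$, then $\ell\ge r$ on $B_r(y)$, and the second follows from Corollary \ref{sub}.

Otherwise, consider the points $z\in W$ for which $B_{\ell(z)/2}(z)$ meets $B_r(y)$. They satisfy $\ell(z)\le6r$ and $d(z,y)\le4r$. Choose among them a maximal family $z_k$ with the balls $B_{\ell_k/10}(z_k)$ disjoint, where $\ell_k=\ell(z_k)$. By Lemma \ref{split}(2), the Euclidean balls of radius $\ell_k/40$ about $u(z_k)$ are disjoint. They lie in a ball of radius $Cr$ in $\RR^{n-4}$, so
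\[
\sum_k\ell_k^{n-4}\le Cr^{n-4}.
\]
(When $n=4$, there is at most one $z_k$.)

Each $z$ above satisfies $d(z,z_k)<(\ell(z)+\ell_k)/10$ for some $k$. Then $\ell(z)\le\frac{11}9\ell_k$ and $B_{\ell(z)/2}(z)\subset B_{5\ell_k/6}(z_k)$. On the last ball $\ell\ge\ell_k/6$, so by Corollary \ref{sub} it contributes at most $C\ell_k^{n-4}$ to the integral.
\end{proof}

\begin{lemma}\label{gram}
If $\beta$ is small enough, independently of $\kappa$, then $\int_{N\cap B_2}\ell^{-4}|Q|\to0$.
\end{lemma}
\begin{proof}
Put $F=|\nabla^2u|$. Lemma \ref{split}(1), together with Corollary \ref{sub} and Lemma \ref{count}, gives
\begin{equation}\label{small}
\int_{B_6}\ell^{-1/2}\rho^{-2}F\to0,\qquad\int_{N\cap B_6}\ell^{-1}\rho^{-2}F\to0,\qquad\lambda\int_{B_6}\rho^{-3}\to0.
\end{equation}
We use $\rho\le C\ell\le C$ on $B_6$ freely.

By \eqref{lapH} and \eqref{ric}, $\Delta F\ge-C|\Rm|F-C\lambda\rho^{-2}$. Apply Lemma \ref{weighted} with $a=1$ and $w=\ell^{-3}$, which is allowed by Corollary \ref{sub}. Using \eqref{small} and then \eqref{offN}, we get
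\[
\int\phi\,\ell^{-3}F\le o(1)+C\int_{B_6\setminus N}\phi\,\ell^{-1}|\Rm|F\le o(1)+C\beta\int\phi\,\ell^{-3}F.
\]
Fix $\beta$ with $C\beta\le\frac12$. Then $\int\phi\,\ell^{-3}F\to0$, and \eqref{offN} and \eqref{small} improve this to
\[
\int\phi\,\ell^{-1}\rho^{-2}F\to0.
\]

Next, \eqref{lapQ}, \eqref{hess} and \eqref{ric} give $\Delta|Q|\ge-C\rho^{-1}(F+\lambda)$. Apply Lemma \ref{weighted} with $a=2$ and $w=\ell^{-4}1_N$, which is allowed by Lemma \ref{count}:
\[
\int_N\phi\,\ell^{-4}|Q|\le C\int_{B_6}\Big(|Q|+\phi\,\ell^{-1}\rho^{-2}F+\ell^{-1/2}\rho^{-2}F+\lambda\rho^{-3}\Big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{packing}]
The balls $B_{t_x/2}(x)$, $x\in J$, are disjoint and lie in $N\cap B_2$, and $\ell\le2t_x$ on each of them. Let $J'\subset J$ index the degenerate balls $B_{t_x}(x)$. By Lemmas \ref{count} and \ref{gram},
\[
\sum_{x\in J}t_x^{n-4}\le C\int_{N\cap B_2}\ell^{-4}\le C_1,\qquad
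\sum_{x\in J'}t_x^{n-4}\le C\int_{N\cap B_2}\ell^{-4}|Q|\to0,
\]
where $C_1$ does not depend on $\kappa$. The balls indexed by $J\setminus J'$ are light. So \eqref{cover} and \eqref{extremal} give
\[
m\le\kappa m\sum_{x\in J\setminus J'}t_x^{n-4}+2m\sum_{x\in J'}t_x^{n-4}\le(C_1\kappa+o(1))\,m.
\]
This is a contradiction once $\kappa<1/C_1$.
\end{proof}

\section{Proof of the \texorpdfstring{$L^2$}{L2} estimates}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\le3$, then $|\Rm|\le C|\Ric|\le C\rho^{-1}$. Let $y$ maximize $(2-d(q,y))^2|\Rm|(y)$ on $B_2(q)$. If the maximum is at least $4$, then $\rho(y)\ge\frac12|\Rm|(y)^{-1/2}$, and hence $|\Rm|(y)\le C$. So the curvature is bounded on $B_1(q)$, and we are done.

Let $n\ge4$. Cover $B_1(q)$ by boundedly many balls of radius $\lambda=r_0/100$, and rescale one of them to $B_1$. Then $\rho\le C$. Choose a smooth function $\sigma$ on $B_6$ with
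\[
\sigma\ge\rho^{-1},\qquad|\nabla^k\sigma|\le C\rho^{-1-k}\quad(k=0,1,2).
\]
For example, sum radial bump functions of height $2\rho(x_j)^{-1}$ over a cover by balls $B_{c\rho(x_j)}(x_j)$ with bounded overlap. Put $f=(|\Rm|^2+\sigma^2)^{1/2}$ and $F=f^{1-\eta}$, with $\eta$ from Proposition \ref{kato}. Then $\rho^{-1}\le f\le C\rho^{-2}$.

By \eqref{lapRm}, \eqref{ric} and Proposition \ref{kato},
\begin{align*}
f\Delta f+|\nabla f|^2&\ge|\nabla\Rm|^2-Cf(|\Rm|^2+\rho^{-3}),\\
(1+\eta)|\nabla f|^2&\le|\nabla\Rm|^2+C\rho^{-4}\le|\nabla\Rm|^2+Cf\rho^{-3}.
\end{align*}
Therefore
\[
\Delta F=(1-\eta)f^{-1-\eta}\big(f\Delta f-\eta|\nabla f|^2\big)\ge-C|\Rm|F-C\rho^{-3+\eta}.
\]
Apply Lemma \ref{weighted} with $\ell=\rho$, $a=2\eta$ and $w=\rho^{-2-2\eta}$, which is allowed by Corollary \ref{sub}. The error terms $F$, $\rho^{-\eta}|\Rm|F$ and $\rho^{-3-\eta}$ are all at most $C\rho^{-4+\eta}$, so their integrals are bounded by the same corollary. Thus, for any $\eps\in(0,1]$,
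\begin{align*}
\int\phi\rho^{-2-2\eta}F&\le C+C\int\phi\rho^{-2\eta}|\Rm|F\\
&\le C+C\eps\int\phi\rho^{-2-2\eta}F+C\int_{\Omega}\rho^{-4},
\end{align*}
where $\Omega=\{\rho^2|\Rm|\ge\eps\}\cap B_3$. Fix $\eps$ with $C\eps\le\frac12$, and absorb the middle term.

Choose a maximal set $S\subset\Omega$ for which the balls of radius $r_x=\rho(x)/10$ are disjoint. It is an $(\eps/100)$-packing. The balls $B_{3r_x}(x)$ cover $\Omega$, and $\rho\ge7r_x$ on each of them. By Theorem \ref{packing},
\[
\int_\Omega\rho^{-4}\le C\sum_{x\in S}r_x^{n-4}\le C.
\]
Since $|\Rm|^2\le\rho^{-2-2\eta}F$, the theorem follows.
\end{proof}

Theorem \ref{flow}(b) follows from Theorem \ref{main} and Corollary \ref{slices}.

\appendix
\section{\texorpdfstring{$L^4$}{L4} Ricci curvature estimate}

We prove Theorem \ref{flow}(a). For $n\le3$ the curvature is bounded, as shown above, so let $n\ge4$. Fix $t$, work with the metric $g(t)$, and put $U=B_{5/2}(q)$.

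\begin{lemma}\label{measure}
There is a measure $\mu$ on $M$ with $\mu(M)\le C$ and $\mu(B_{5\rho(y)}(y))\ge C^{-1}\rho(y)^{n-4}$ for all $y\in U$.
\end{lemma}
\begin{proof}
For dyadic $r\le1$, let $\Sigma_r$ be a maximal $r$-separated subset of $\{|\Rm|\ge r^{-2}\}\cap B_{7/2}(q)$. List the finitely many pairs $(x,r)$ with $x\in\Sigma_r$ in order of nondecreasing $r$. Start with $\mu=0$. At each pair, if currently $\mu(B_r(x))<r^{n-4}$, select the pair and add $r^{n-4}\delta_x$ to $\mu$. At the end, $\mu(B_r(x))\ge r^{n-4}$ for every pair.

Go through the selected pairs in reverse order, and keep $(x,r)$ if $x$ lies in no ball already kept. The kept pairs form a $1$-packing. Every other selected pair has its center in the ball of a kept pair $(x,r)$ that was selected later. The pairs assigned in this way to $(x,r)$ have total mass less than $r^{n-4}$, by the selection rule. Hence $\mu(M)\le2\sum_{\rm kept}r^{n-4}\le C$ by Theorem \ref{packing}.

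If $y\in U$ and $\rho(y)<1$, take the dyadic $r\in[\rho(y),2\rho(y))$. Some $x\in\Sigma_r$ lies within $\rho(y)+r$ of $y$, and then $B_r(x)\subset B_{5\rho(y)}(y)$. To treat the points with $\rho(y)=1$, add to $\mu$ the volume measure of $B_{7/2}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}(a)]
Let $c$ be as in Theorem \ref{knownflow}, and let $0<\theta\le c^2/4$. Put $f(y,\tau)=|\Ric|^2(y,t-\tau)$ and
\[
G(y)=\sup_{0\le\tau\le\theta\rho(y)^2}f(y,\tau),\qquad E(y)=\int_{\theta\rho(y)^2}^{\rho(y)^2/2}f(y,\tau)\,d\tau.
\]
By Theorem \ref{knownflow}(3), $G\le C\rho^{-2}$. On the cylinder given there, the geometry is bounded at scale $\rho(x)$, and $(\partial_t-\Delta)|\Ric|^2\le C\rho(x)^{-2}|\Ric|^2$. The parabolic mean value inequality gives, with $C$ independent of $\theta$,
\begin{align*}
G(x)&\le C\rho(x)^{-n-2}\int_{B_{c\rho(x)}(x)}\int_0^{c^2\rho(x)^2}f\,d\tau\,dy\\
&\le C\rho(x)^{-n}\int_{B_{c\rho(x)}(x)}(\theta G+\rho^{-2}E)\,dy.
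\end{align*}
Let $\psi=\min\{1,(2-d(q,\cdot))_+\}$. For $y\in B_{c\rho(x)}(x)$, the radii $\rho(x)$ and $\rho(y)$ are comparable, and $\psi(x)\le\psi(y)+\rho(y)$. Multiplying by $\psi\rho^{-2}$ and integrating in $x$, we find
\[
\int\psi\rho^{-2}G\le C\theta\int\psi\rho^{-2}G+C\int_U\rho^{-3}+C\int_U\rho^{-4}E.
\]
Fix $\theta$ with $C\theta\le\frac12$. We have $\int_U\rho^{-3}\le C$ and $|\Ric|^4\le C\rho^{-2}G$, so it remains to bound $\int_U\rho^{-4}E$.

Since $(\partial_t-\Delta)\R=2|\Ric|^2$ and $|\R|\le A$, Duhamel's formula gives, for every $x$,
\begin{equation}\label{duhamel}
\int_0^{1/2}\!\!\int_MH(x,t;y,t-\tau)f(y,\tau)\,d\Vol_{g(t-\tau)}(y)\,d\tau\le A.
\end{equation}
For $y\in U$ and $\theta\rho(y)^2\le\tau\le\rho(y)^2/2$, Theorem \ref{knownflow}(4) and Lemma \ref{measure} give
\[
\int H(x,t;y,t-\tau)\,d\mu(x)\ge C^{-1}\rho(y)^{-4}.
\]
The volume forms at different times are comparable, because $|\R|\le A$. Integrating \eqref{duhamel} against $\mu$ therefore yields $\int_U\rho^{-4}E\le C\mu(M)\le C$.
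\end{proof}

\end{document}
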